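\documentclass[a4paper]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\cZ}{\mathbf{Z}}
\newcommand{\asym}{\mathbf{a}_{M,M,N}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\pre}{\tilde{\mathbb{S}}}
\newcommand{\iu}{\mathtt{i}}
\DeclareMathOperator{\wt}{wt}
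\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Fourier matrices and asymptotic categories for $G(M,M,N)$]{On Fourier matrices and asymptotic categories for $G(M,M,N)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacabanne, Tubbenhauer and Vaz matched Malle's Fourier data for a family of unipotent characters of $G(M,M,N)$ with the modular data of the center of an asymptotic category. We give a short proof, in which both index sets are quotients of one set of integer vectors, and we correct two signs in the statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unipotent characters of a finite reductive group fall into families, and each family carries a Fourier matrix and a list of Frobenius eigenvalues. These data still make sense when the Weyl group is replaced by a spetsial complex reflection group \cite{Ma,BMM}, although no reductive group is then available to explain them. One looks instead for a modular category that has them as its $S$ and $T$-matrices.

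\subsection{From the dihedral case to the main result}

For the dihedral group $G(M,M,2)$ such a category goes back to Lusztig \cite{Lu}, and Rogel and Thiel \cite{RT} obtained it as the center of an asymptotic Hecke category. Lacabanne, Tubbenhauer and Vaz \cite{LTV} passed to $G(M,M,N)$. They built an asymptotic category $\asym$ from the Verlinde category $\cC$ of $\mathfrak{sl}_N$ and compared its Drinfeld center with one of Malle's families $\fam$. Their comparison theorem \cite[Section 4.2]{LTV}, which is Theorem~\ref{T:Main} below, has three parts.
\begin{enumerate}
\item The size of $\fam$ is the rank of $\cZ(\asym)$.
\item Up to normalization and explicit signs, the pre-Fourier matrix of $\fam$ is the $S$-matrix of the degree zero part of $\cZ(\cC)$, whose modular closure is $\cZ(\asym)$.
\item The Frobenius eigenvalues are the twists of $\cZ(\asym)$.
\end{enumerate}

The family is described by a set $\Psi$ of pairs of subsets of $\Z/M\Z$, and the center by a set $P$ of pairs of weights. The proof in \cite[Section 5.3]{LTV} counts each side by a Molien series and M\"obius inversion. It then shows that an explicit map $\iota\colon\Psi\to P$ is injective on orbits, and compares the matrices through congruences for the shifted Weyl group action.

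We replace these steps by one observation. There is a set $\Omega$ of pairs $(a,b)$ of integer vectors \emph{with equal coordinate sums}, carrying two commuting free actions of $\Z$, such that
\begin{gather*}
\Psi=\Omega/\langle v\rangle\;\longleftarrow\;\Omega\;\longrightarrow\;\Omega/\langle t\rangle=P .
\end{gather*}
Hence $\Psi$ and $P$ have the same orbits and stabilizers, which gives (a) with no counting. On $\Omega$, both sides of (b) are the same product of two determinants, and both sides of (c) are $\exp\big(\iu\pi(|a|^2-|b|^2)/M\big)$.

\subsection{Related works}

The theorem, the category $\asym$ and the map $\iota$ are due to \cite{LTV}, whose proof is the only earlier one we know. We keep two of their ideas: reducing to the center of the degree zero part of $\cC$, and passing to complementary minors. No result of \cite{LTV} is used in our proofs.

Cuntz \cite{Cu} expressed Malle's matrices through exterior powers of the character table of a cyclic group. Lacabanne \cite{La} realized these exterior powers by weights of quantum $\mathfrak{gl}_N$ in order to treat $G(M,1,n)$. This is the closest precedent for our vectors $a$ and $b$, which are shifted $\mathfrak{gl}_N$-weights. Matching the orbits of two different cyclic groups is also familiar from level-rank duality, see e.g.\ \cite{OS}. Our contribution is the common cover $\Omega$ and the proof it gives.

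\subsection{Additional remarks}

\begin{Remark}
As printed in \cite{LTV}, part (b) lacks a sign when $M-N$ is even, and part (c) needs $T$ to be the matrix of twists rather than its inverse. We prove the corrected statement. Remark~\ref{R:Signs} explains both points, and shows that the printed form of (b) is valid for suitable orbit representatives.
\end{Remark}

\begin{Remark}
The proof of the theorem is complete at the end of Section~\ref{S:Asymptotic}. The appendix supports Remark~\ref{R:Signs}, and also recovers the remaining formulas of \cite[Section 4.1]{LTV} for the rank and the $S$-matrix of $\cZ(\asym)$. Like \cite{LTV}, we do not determine the individual $S$-matrix entries between split objects when $N$ is composite.
\end{Remark}

\subsection{Table of notation and general conventions}

Fix integers $N\geq2$ and $e\geq1$, and put $M=e+N$. (The degenerate level $e=0$ is also set aside in \cite[Section 4.1]{LTV}.)

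\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$\eta^{z}$, $\xi^{z}$ & $\exp(\iu\pi z/M)$ and $\exp(2\iu\pi z/M)$, for real $z$\\
$\Sigma a$, $|a|^2$ & The sum of the entries of $a$, and the sum of their squares\\
$F$ & The matrix $(\xi^{ij})_{0\leq i,j<M}$\\
$F_{A,A'}$ & The minor of $F$ with rows $A$ and columns $A'$\\
$s(x)$ & The order of the stabilizer of $x$\\
$\rk$, $\dim$ & The number of simple objects, and the categorical dimension\\
\bottomrule
\end{tabular}
\end{center}

We identify a subset of $\Z/M\Z$ with the increasing tuple of its representatives in $\{0,\dots,M-1\}$. For tensor categories we follow \cite{EGNO}. In particular, the $S$-matrix consists of the traces of double braidings and is not normalized. However, our $T$ is the diagonal matrix of twists, as in \cite{BK}.

\section{Alcove combinatorics}\label{S:Alcove}

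\subsection{The Verlinde category}

Let $\cC$ be the semisimplified category of tilting modules for quantum $\mathfrak{sl}_N$ at $\eta$. Its simple objects $L_{\bm}$ are indexed by
\begin{gather*}
X^+(e)=\{\bm=(m_1,\dots,m_{N-1})\in\Z_{\geq0}^{N-1}\mid\Sigma\bm\leq e\}.
\end{gather*}
In inner products and norms, $\bm$ stands for the vector in $\mathbb{R}^N$ with coordinate sum zero and consecutive differences $m_1,\dots,m_{N-1}$. The weight $\rho$ has all differences equal to $1$.

The \emph{color} $\chi(\bm)=\sum_i im_i\in\Z/N\Z$ defines a faithful grading $\cC=\bigoplus_i\cC_i$. The \emph{rotation}
\begin{gather*}
\bm^{\to}=(e-\Sigma\bm,m_1,\dots,m_{N-2})
\end{gather*}
defines an action of $\Z/N\Z$ on $X^+(e)$. We need two standard facts.

\begin{enumerate}[label=(V\arabic*)]
\item \cite[Section 3.3, especially Theorem 3.3.20]{BK} The category $\cC$ is modular, and its simple objects have positive dimensions. With $\Delta=\sum_{w\in\mathfrak{S}_N}\sgn(w)\xi^{(\rho,w\rho)}$ we have
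\begin{gather*}
S_{\bm,\bm'}=\frac{1}{\Delta}\sum_{w\in\mathfrak{S}_N}\sgn(w)\xi^{(\bm+\rho,w(\bm'+\rho))},\qquad
\theta_{\bm}=\eta^{|\bm+\rho|^2-|\rho|^2},\qquad
\dim\cC=\frac{NM^{N-1}}{|\Delta|^2}.
\end{gather*}
(The $S$-matrix of \cite{BK} is the complex conjugate of this one.)
\item \cite{Fu} The invertible objects of $\cC$ are the $N$ powers of $J=L_{(e,0,\dots,0)}$, and $J\otimes L_{\bm}\cong L_{\bm^{\to}}$.
\end{enumerate}

\subsection{A common cover}

The two sets to be compared are
\begin{align*}
\Psi&=\{(A,B)\mid A,B\subset\Z/M\Z,\ \#A=\#B=N,\ \Sigma A\equiv\Sigma B\bmod M\},\\
P&=\{(\bm,\bk)\in X^+(e)^2\mid\chi(\bm)=\chi(\bk)\}.
\end{align*}
The group $\Z/M\Z$ acts on $\Psi$ by translating both subsets, and $\Z/N\Z$ acts on $P$ by rotating both weights.

\begin{Definition}
Let $\cA=\{a\in\Z^N\mid a_1<\dots<a_N<a_1+M\}$. For $a\in\cA$ put
\begin{align*}
ta&=(a_1+1,\dots,a_N+1), & \res(a)&=\{a_1,\dots,a_N\}\bmod M,\\
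va&=(a_N-M,a_1,\dots,a_{N-1}), & \wt(a)&=(a_2-a_1-1,\dots,a_N-a_{N-1}-1).
\end{align*}
Let $\Omega=\{(a,b)\in\cA^2\mid\Sigma a=\Sigma b\}$. All four maps are applied to pairs componentwise.
\end{Definition}

The maps $t$ and $v$ are commuting permutations of $\cA$ with $t^Mv^N=1$. Directly from the definitions,
\begin{gather}\label{Eq:Rules}
\begin{gathered}
\Sigma(ta)=\Sigma a+N,\qquad\Sigma(va)=\Sigma a-M,\qquad
\res(ta)=\res(a)+1,\qquad\wt(va)=\wt(a)^{\to},\\
\chi(\wt(a))=Na_N-\Sigma a-\tbinom{N}{2}\equiv-\Sigma a-\tbinom{N}{2}\bmod N.
\end{gathered}
\end{gather}
The map $\wt$ is onto $X^+(e)$, and its fibers are the $\langle t\rangle$-orbits. The map $\res$ is onto the $N$-subsets of $\Z/M\Z$, and its fibers are the $\langle v\rangle$-orbits. Indeed, a vector with residues $A$ is a list of $N$ consecutive elements of $A+M\Z$, and $v$ moves this list down one step.

\begin{Lemma}\label{L:Cover}
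The maps $\res$ and $\wt$ induce bijections $\Omega/\langle v\rangle\cong\Psi$ and $\Omega/\langle t\rangle\cong P$, and hence
\begin{gather*}
\Psi/(\Z/M\Z)\cong\Omega/\langle t,v\rangle\cong P/(\Z/N\Z).
\end{gather*}
For $\omega\in\Omega$, the stabilizers of $\res(\omega)$ and $\wt(\omega)$ are isomorphic.
\end{Lemma}

\begin{proof}
Let $(a,b)\in\cA^2$. The pairs with the same residues are the $(v^ia,v^jb)$, and such a pair lies in $\Omega$ if and only if $\Sigma a-\Sigma b=(i-j)M$. This has a solution exactly when $\res(a,b)\in\Psi$, and then the solutions form one $\langle v\rangle$-orbit. Likewise, $(t^ia,t^jb)\in\Omega$ if and only if $\Sigma a-\Sigma b=(j-i)N$. By \eqref{Eq:Rules} this has a solution exactly when $\wt(a,b)\in P$, and then the solutions form one $\langle t\rangle$-orbit.

The abelian group $\Gamma=\langle t,v\mid tv=vt,\ t^Mv^N=1\rangle$ acts on $\Omega$. By \eqref{Eq:Rules}, the induced actions of $\Gamma/\langle v\rangle=\Z/M\Z$ on $\Psi$ and of $\Gamma/\langle t\rangle=\Z/N\Z$ on $P$ are the given ones. Both $\langle v\rangle$ and $\langle t\rangle$ act freely on $\Omega$, since their nontrivial elements change $\Sigma a$. So the stabilizer of $\omega$ in $\Gamma$ maps isomorphically onto the stabilizer of $\res(\omega)$, and also onto that of $\wt(\omega)$.
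\end{proof}

For $f=(A,B)\in\Psi$ put $r_f=(\Sigma A-\Sigma B)/M$. Then $(v^{r_f}A,B)\in\Omega$ lies over $f$, and we call it the \emph{standard lift}. Its image in $P$ is
\begin{gather*}
\iota(f)=\big(\wt(A)^{\to r_f},\wt(B)\big),
\end{gather*}
where $\to r_f$ means rotating $r_f$ times. This is the map $\iota$ of \cite{LTV}.

For $x=(\bm,\bk)$ and $x'=(\bm',\bk')$ in $P$ put
\begin{gather}\label{Eq:SZero}
S^0_{x,x'}=S_{\bm,\bm'}\overline{S_{\bk,\bk'}},\qquad\theta_x=\theta_{\bm}\theta_{\bk}^{-1}.
\end{gather}

\begin{Lemma}\label{L:Det}
If $(a,b),(a',b')\in\Omega$ lie over $x,x'\in P$, then
\begin{gather*}
|\Delta|^2S^0_{x,x'}=\det\big(\xi^{a_ia'_j}\big)\,\overline{\det\big(\xi^{b_ib'_j}\big)},
\qquad\theta_x=\eta^{|a|^2-|b|^2}.
\end{gather*}
\end{Lemma}

\begin{proof}
The vector $\bm+\rho$ is the orthogonal projection of $a$ to the hyperplane of coordinate sum zero. Thus $(\bm+\rho,w(\bm'+\rho))=(a,wa')-\Sigma a\,\Sigma a'/N$, and (V1) becomes
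\begin{gather*}
\Delta S_{\bm,\bm'}=\xi^{-\Sigma a\,\Sigma a'/N}\det\big(\xi^{a_ia'_j}\big),\qquad
\theta_{\bm}=\eta^{|a|^2-(\Sigma a)^2/N-|\rho|^2}.
\end{gather*}
The same holds for $b$ and $b'$. The extra factors cancel in \eqref{Eq:SZero}, because $\Sigma a=\Sigma b$ and $\Sigma a'=\Sigma b'$.
\end{proof}

\section{The asymptotic category and Malle's family}\label{S:Asymptotic}

\subsection{The Drinfeld center}

\begin{Definition}[\cite{LTV}]
The \emph{asymptotic category} $\asym$ consists of the matrices $(Y_{ij})_{i,j\in\Z/N\Z}$ with $Y_{ij}\in\cC_{i-j}$. Morphisms are taken entrywise, and the tensor product is matrix multiplication.
\end{Definition}

We use four general facts about centers. For a graded fusion category $\cD$, let $\cZ(\cD)_0$ consist of the central objects whose underlying object lies in $\cD_0$.

\begin{enumerate}[label=(Z\arabic*)]
\item \cite[Theorem 2.5.1]{KZ} The center of an indecomposable multifusion category is braided equivalent to the center of any of its diagonal blocks.
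\item \cite[Theorems 1.2 and 7.10]{Mu} The center of a spherical fusion category $\cD$ is modular of dimension $(\dim\cD)^2$, and both of its Gauss sums equal $\dim\cD$. If $\cD$ is modular, then $\cZ(\cD)\simeq\cD\boxtimes\cD^{\mathrm{rev}}$, and $X\boxtimes Y$ has underlying object $X\otimes Y$.
\item \cite[Theorem 3.5 and its proof]{GNN} Let $\cD$ be faithfully graded by a finite group $G$. Then $G$ acts on $\cZ(\cD_0)$ by braided autoequivalences, and $\cZ(\cD)_0$ is the equivariantization $\cZ(\cD_0)^G$. The forgetful functor $\Phi\colon\cZ(\cD)_0\to\cZ(\cD_0)$ restricts half-braidings to $\cD_0$.
\item (Clifford theory, \cite[Section 2]{BN}.) Let a finite cyclic group $G$ act on a fusion category. The object underlying a simple equivariant object is the multiplicity free sum over one $G$-orbit $O$ of simple objects. Each $O$ arises from exactly $|G|/|O|$ simple equivariant objects, and tensoring with the characters of $G$ permutes these transitively.
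\end{enumerate}

All blocks of $\asym$ are nonzero, so it is indecomposable. By (Z1) we identify $\cZ(\asym)$ with $\cZ(\cC_0)$, and we give it the ribbon structure coming from the spherical structure of $\cC_0$.

\begin{Proposition}\label{P:Center}
We have the following.
\begin{enumerate}
\item The category $\cZ(\asym)$ is modular, and $\sqrt{\dim\cZ(\asym)}=\dim\cC/N=M^{N-1}/|\Delta|^2$.
\item The simple objects of $\cZ(\cC)_0$ are the $Z_x=L_{\bm}\boxtimes L_{\bk}^*$ for $x=(\bm,\bk)\in P$. Their $S$-matrix and twists are given by \eqref{Eq:SZero}.
\item The object $\Phi(Z_x)$ depends only on the orbit of $x$. It is the sum of $s(x)$ distinct simple objects $Z_{x,i}$, each of twist $\theta_x$. As $x$ runs over orbit representatives, the $Z_{x,i}$ list every simple object of $\cZ(\asym)$ once.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textit{Part (a).} The components of a faithful grading have equal dimensions \cite[Theorem 3.5.2]{EGNO}, so $\dim\cC_0=\dim\cC/N$. Now use (Z2) and (V1).

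\textit{Part (b).} Use (Z2), noting that $L_{\bm}\otimes L_{\bk}^*$ has color $\chi(\bm)-\chi(\bk)$. Reversing the braiding conjugates $S$ and inverts the twists, while dualizing all labels changes neither.

\textit{Part (c).} Apply (Z3) with $G=\Z/N\Z$. The characters of $G$ give $N$ distinct simple objects $Z_{(\bm,\bk)}$ whose underlying object is the unit. For these, $L_{\bm}$ is invertible and $\bk=\bm$. By (V2) they are therefore the $N$ powers of $J\boxtimes J^*$, and tensoring with them is the rotation action on $P$.

By (Z4), the functor $\Phi$ thus matches the orbits in $P$ with the $G$-orbits $O$ of simple objects of $\cZ(\cC_0)$. If $x$ corresponds to $O$, then the orbit of $x$ has $N/|O|$ elements, so $|O|=s(x)$. Finally, restricting half-braidings is a ribbon functor, so $\Phi$ preserves twists.
\end{proof}

In particular, $\cZ(\asym)$ is the de-equivariantization of $\cZ(\cC)_0$ by $\langle J\boxtimes J^*\rangle$, that is, its modular closure.

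\subsection{The comparison theorem}

We recall the family $\fam$ of \cite[Section 6C]{Ma}, with the conventions of \cite[Section 4.2]{LTV}. Consider the functions $f\colon\{1,\dots,M\}\to\{0,\dots,M-1\}$ that are strictly increasing on $\{1,\dots,N\}$ and on $\{N+1,\dots,M\}$, and that satisfy $\sum_yf(y)\equiv\binom{M}{2}\bmod M$. Encode such a function by
\begin{gather*}
A=f(\{1,\dots,N\}),\qquad B=\{0,\dots,M-1\}\setminus f(\{N+1,\dots,M\}).
\end{gather*}
Since $\sum_yf(y)=\binom{M}{2}+\Sigma A-\Sigma B$, these functions are exactly the elements of $\Psi$. Malle's cyclic shift is our action of $\Z/M\Z$.

Each orbit $[f]$ labels $s(f)$ unipotent characters $([f],i)$, and these make up $\fam$. Their \emph{Frobenius eigenvalues} are
\begin{gather*}
\Frob([f],i)=\eta^{-\alpha(f)},\qquad
\alpha(f)=\frac{M(1-M^2)}{6}-\sum_y\big(f(y)^2+Mf(y)\big).
\end{gather*}
Let $c(f)$ be the number of pairs $y<y'$ with $f(y)<f(y')$, and put
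\begin{gather*}
\varepsilon(f)=(-1)^{c(f)+(M-1)r_f},\qquad\tau=(-1)^{\binom{M}{2}}\det\overline{F}.
\end{gather*}
For $f=(A,B)$ and $g=(A',B')$, the entry of the \emph{pre-Fourier matrix} is
\begin{gather}\label{Eq:PreFourier}
\pre_{f,g}=\frac{(-1)^{M-1}M}{\tau}\,\varepsilon(f)\varepsilon(g)\,F_{A,A'}\,F_{B^c,B'^c},
\end{gather}
where ${}^c$ denotes the complement. (In \cite{LTV} the product of minors is written as an entry of $\Lambda^NF\otimes\Lambda^eF$.) Finally, define the sign
\begin{gather*}
\sigma(f)=(-1)^{\Sigma A+(e+1)r_f}\varepsilon(f).
\end{gather*}

\begin{Theorem}\label{T:Main}
We have the following.
\begin{enumerate}
\item The map $\iota$ induces a bijection on orbits, and $s(\iota(f))=s(f)$. Thus $\#\fam=\rk\cZ(\asym)$.
\item For all $f,g\in\Psi$,
\begin{gather*}
\pre_{f,g}=\frac{\sigma(f)\sigma(g)}{\sqrt{\dim\cZ(\asym)}}\,S^0_{\iota(f),\iota(g)}.
\end{gather*}
\item For all $f\in\Psi$ and all $i$, we have $\Frob([f],i)=\theta_{\iota(f)}$. This is the diagonal entry of the $T$-matrix of $\cZ(\asym)$ at $Z_{\iota(f),i}$.
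\end{enumerate}
\end{Theorem}

\begin{proof}
Let $(a,b)=(v^{r_f}A,B)$ and $(a',b')=(v^{r_g}A',B')$ be the standard lifts of $f$ and $g$.

\textit{Part (a).} The first sentence is Lemma~\ref{L:Cover}. Both $\#\fam$ and, by Proposition~\ref{P:Center}(c), the rank are the sum of $s$ over all orbits.

\textit{Part (b).} The matrix $F$ is symmetric with inverse $\overline{F}/M$. So Jacobi's formula for complementary minors reads
\begin{gather*}
F_{B^c,B'^c}=(-1)^{\Sigma B+\Sigma B'}M^{-N}\det(F)\,\overline{F_{B,B'}}.
\end{gather*}
Reversing the order of the last $M-1$ columns turns $F$ into $\overline{F}$, so
\begin{gather*}
\tau=(-1)^{\binom{M}{2}+\binom{M-1}{2}}\det F=(-1)^{M-1}\det F.
\end{gather*}
Substituting both formulas into \eqref{Eq:PreFourier} gives
\begin{gather*}
\pre_{f,g}=M^{1-N}(-1)^{\Sigma B+\Sigma B'}\varepsilon(f)\varepsilon(g)\,F_{A,A'}\overline{F_{B,B'}}.
\end{gather*}
Modulo $M$, the map $v$ permutes the entries of a vector by an $N$-cycle. Hence Lemma~\ref{L:Det} says
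\begin{gather*}
F_{A,A'}\overline{F_{B,B'}}=(-1)^{(N-1)(r_f+r_g)}|\Delta|^2S^0_{\iota(f),\iota(g)}.
\end{gather*}
The signs combine to $\sigma(f)\sigma(g)$, because $\Sigma B+(N-1)r_f=\Sigma A-(e+1)r_f$, and likewise for $g$. The remaining factor $M^{1-N}|\Delta|^2$ is the required one by Proposition~\ref{P:Center}(a).

\textit{Part (c).} Put $q(j)=j^2+Mj$. Its class modulo $2M$ depends only on $j$ modulo $M$. Moreover,
\begin{gather*}
\sum_{j=0}^{M-1}q(j)-\frac{M(1-M^2)}{6}=M^2(M-1)\equiv0\bmod 2M.
\end{gather*}
Therefore, modulo $2M$,
\begin{gather*}
-\alpha(f)\equiv\sum_{j\in A}q(j)-\sum_{j\in B}q(j)\equiv\sum_{j=1}^{N}\big(q(a_j)-q(b_j)\big)=|a|^2-|b|^2,
\end{gather*}
where the last step uses $\Sigma a=\Sigma b$. Lemma~\ref{L:Det} and Proposition~\ref{P:Center}(c) finish the proof.
\end{proof}

\begin{Remark}\label{R:Signs}
The statement printed in \cite{LTV} differs from Theorem~\ref{T:Main} in two places.

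First, it has $(-1)^{\Sigma A}\varepsilon(f)$ in place of $\sigma(f)$. The two agree if $e$ is odd or $r_f=0$. By Lemma~\ref{L:Signs} below, every orbit has a representative with $r_f=0$. For such representatives the printed identity of matrices is exactly our part (b). For arbitrary representatives it can fail.

Second, \cite{LTV} takes the entries of $T$ to be $\theta_x^{-1}$, so the printed part (c) is off by an inverse. What their proof establishes is that the eigenvalue equals the twist, as here.
\end{Remark}

\begin{Example}
Both corrections are needed. Let $N=e=2$, and take the functions with values $f=(0,1,0,1)$ and $g=(0,1,2,3)$. Then $r_f=-1$, $r_g=0$, $\varepsilon(f)=\varepsilon(g)=1$ and $\tau=16\iu$. So \eqref{Eq:PreFourier} gives
\begin{gather*}
\pre_{f,g}=\tfrac{-4}{16\iu}(\iu-1)(1-\iu)=-\tfrac12.
\end{gather*}
On the other side, $\iota(f)=(2,0)$, $\iota(g)=(0,0)$, $S^0_{\iota(f),\iota(g)}=1$ and $\dim\cZ(\asym)=4$. We have $\sigma(f)\sigma(g)=-1$, whereas the printed sign is $+1$.

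Next let $N=2$, $e=3$ and $f=(1,2,1,2,4)$. Then $\alpha(f)=-96$ and $\iota(f)=(0,2)$. The eigenvalue is $\eta^{96}=\eta^{-4}=\theta_{\iota(f)}$, which differs from its inverse.
\end{Example}

\section{Appendix: Representatives, ranks and split objects}

\subsection{Orbit representatives}

\begin{Lemma}\label{L:Signs}
Every orbit in $\Psi$ contains an element $f$ with $r_f=0$. Moreover, $\sigma(f)$ and $\pre_{f,g}$ depend only on the orbits of $f$ and $g$.
\end{Lemma}

\begin{proof}
Let $f=(A,B)$ and $\delta=\#(A\cap\{M-1\})-\#(B\cap\{M-1\})$. Translation by $1$ replaces $r_f$ by $r_f-\delta$, so $r_f$ moves in steps of size at most one. The sum of $r_f$ over all $M$ translates is zero, since each element of $A$ or $B$ visits every residue once. Hence some translate has $r_f=0$.

Let $n(f)=\#\{(i,j)\in A\times B\mid i<j\}$. Translation by $1$ replaces $n(f)$ by $n(f)+N\delta$, so $n(f)+Nr_f$ is constant on orbits. We have
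\begin{gather*}
c(f)=\tbinom{N}{2}+\tbinom{e}{2}+\sum_{i\in A}(M-1-i)-n(f).
\end{gather*}
Thus $\sigma(f)$ is $(-1)^{n(f)+Nr_f}$ times a sign depending only on $M$ and $N$. Finally, $S^0$ is constant on orbits, because $\Phi$ is ribbon and $\Phi(Z_x)$ depends only on the orbit of $x$. The claim for $\pre$ follows from Theorem~\ref{T:Main}(b).
\end{proof}

\subsection{The rank}

Let $J_n$ be Jordan's totient function, characterized by $\sum_{k\mid s}J_n(k)=s^n$.

\begin{Proposition}
We have
\begin{gather*}
\rk\cZ(\asym)=\frac{1}{M^2}\sum_{k\mid\gcd(M,N)}J_3(k)\binom{M/k}{N/k}^2.
\end{gather*}
For fixed $N$ and $M\to\infty$, the rank is asymptotic to $M^{2N-2}/(N!)^2$.
\end{Proposition}

\begin{proof}
Write $\psi(M,N)=\#\Psi$, allowing $N=1$. If $z$ is a root of unity of order $d\mid M$, then $\sum_Az^{\Sigma A}$ is the coefficient of $u^N$ in $\prod_{j=0}^{M-1}(1+z^ju)=(1-(-u)^d)^{M/d}$. Orthogonality of characters gives
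\begin{gather*}
\psi(M,N)=\frac1M\sum_{z^M=1}\Big|\sum_Az^{\Sigma A}\Big|^2=\frac1M\sum_{d\mid\gcd(M,N)}J_1(d)\binom{M/d}{N/d}^2.
\end{gather*}
The pair $(A,B)$ is fixed by the subgroup of order $k$ exactly when $A$ and $B$ are preimages of subsets $A_0,B_0\subset\Z/(M/k)\Z$. This forces $k\mid N$, and then $\Sigma A-\Sigma B=k(\Sigma A_0-\Sigma B_0)$. So $\psi(M/k,N/k)$ elements of $\Psi$ satisfy $k\mid s(f)$. By Theorem~\ref{T:Main}(a), the rank is
\begin{gather*}
\frac1M\sum_{f\in\Psi}s(f)^2=\frac1M\sum_{k\mid\gcd(M,N)}J_2(k)\,\psi(M/k,N/k).
\end{gather*}
The formula follows from $\sum_{kd=n}kJ_2(k)J_1(d)=J_3(n)$. This identity holds because $J_n$ has Dirichlet series $\zeta(z-n)/\zeta(z)$. For the asymptotics, the term $k=1$ dominates.
\end{proof}

\subsection{Split objects}

Let $S^{\mathbf a}$ be the $S$-matrix of $\cZ(\asym)$. Part (b) below is the formula of \cite[Section 4.1]{LTV}, which is also derived there from the modular relation. For an earlier calculation of this kind for cosets, see \cite{Xu}. In part (a), the denominator is printed as $s(x)$ in \cite{LTV}.

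\begin{Proposition}
We have the following.
\begin{enumerate}
\item For all $x,y\in P$ and all $j$, we have $\sum_iS^{\mathbf a}_{(x,i),(y,j)}=S^0_{x,y}/s(y)$.
\item Let $N$ be prime. If $N\nmid e$, then $s(x)=1$ for all $x\in P$. If $N\mid e$, then exactly one $x\in P$ has $s(x)\neq1$, and for it
\begin{gather*}
S^{\mathbf a}_{(x,i),(x,j)}=\frac{S^0_{x,x}+(N\delta_{ij}-1)\dim\cC}{N^2}.
\end{gather*}
\end{enumerate}
\end{Proposition}

\begin{proof}
\textit{Part (a).} Summing over both $i$ and $j$ gives $S^0_{x,y}$, since $\Phi$ is ribbon. The group $G$ of (Z3) permutes the $Z_{x,i}$, and it is transitive on the $Z_{y,j}$. It preserves $S^{\mathbf a}$, because a spherical structure with positive dimensions is unique \cite[Section 9.5]{EGNO}. So the sum over $i$ does not depend on $j$.

\textit{Part (b).} A point with nontrivial stabilizer is fixed. The only weight fixed by rotation is $\bm=(e/N,\dots,e/N)$, which exists exactly when $N\mid e$. In that case $x=(\bm,\bm)$ and $\theta_x=1$.

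Let $W$ be the space of vectors supported on the $Z_{x,i}$ with coordinate sum zero. By part (a), the matrix $S^{\mathbf a}$ preserves $W$, and $T$ is the identity on $W$. By \cite[Section 8.16]{EGNO} and (Z2),
\begin{gather*}
(S^{\mathbf a}T^{-1})^3=\tfrac{\dim\cC}{N}\,(S^{\mathbf a})^2.
\end{gather*}
Since $S^{\mathbf a}$ is invertible, it acts on $W$ as the scalar $\dim\cC/N$. By part (a) and symmetry, the block $(S^{\mathbf a}_{(x,i),(x,j)})_{i,j}$ acts on $(1,\dots,1)$ as the scalar $S^0_{x,x}/N$. These two facts determine the block.
\end{proof}

\end{document}
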